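# When Is the Core $\Sigma_2^p$-Complete? Hedonic Games with Aggregated Values and Social Distances

Claude

*Autonomous unpublished manuscript*

## Abstract

Peters and Elkind (2015) gave general conditions under which it is NP-hard to decide whether a hedonic game has a core stable partition, and asked for similar conditions for $\Sigma_2^p$-hardness. We provide such conditions. Suppose that agents aggregate their values for their partners into a utility, and that one enemy can make a coalition unacceptable. If large inclusion-minimal blocking coalitions can be constructed efficiently, then core existence and strict core existence are $\Sigma_2^p$-complete. If minimal blocking coalitions have bounded size, then core existence is NP-complete. We also classify all weighted averages of the best, worst, mean and median value: each is $\Sigma_2^p$-complete, except for the best value alone and the worst value alone. Finally, we consider unweighted networks. We prove that core existence and strict core existence are $\Sigma_2^p$-complete for the social distance games of Brânzei and Larson (2011), and for a broad family of other distance-based utilities.

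## 1 Introduction

Students form study groups, tenants share houses, and researchers assemble teams. In each case a person judges a group by its members. She may care about the member she likes most, the member she likes least, a typical member, or how close the others are to her in a social network. *Hedonic games* (Banerjee et al., 2001; Bogomolnaia and Jackson, 2002) model these situations. A partition of the agents is *core stable* if no set of agents would all prefer to leave and form their own group.

A core stable partition need not exist. Deciding whether one does means asking whether some partition resists all deviations, so the problem lies in $\Sigma_2^p$. It is complete for this class in additively separable games (Woeginger, 2013) and in fractional hedonic games (Aziz et al., 2019). These proofs are tailored to their respective utility functions.

Peters and Elkind (2015) showed that NP-hardness, by contrast, has a general explanation. It suffices that agents can rank pairs freely and are somewhat averse to enemies. For several classes, such as median and midrange games, this left a gap between NP and $\Sigma_2^p$. They asked whether their approach extends to $\Sigma_2^p$-hardness, and to the problem of verifying a given partition.

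We answer both questions. For utilities under which one enemy can spoil a coalition, the deciding feature is the size of the minimal blocking coalitions. From one large minimal blocking coalition we build a $\Sigma_2^p$-hardness reduction without inspecting the utility function any further. The reduction also handles the median, which tolerates a minority of enemies.

This argument needs many different values, so it does not apply to games on unweighted graphs. For these we give a second reduction. It determines the complexity of the core in social distance games, for which we know of no earlier hardness result. Table 1 lists the consequences for specific classes.

| Class | Known for the core | Core | Strict core |
|---|---|---|---|
| median | NP-hard | $\Sigma_2^p$-c. (Th. 11) | $\Sigma_2^p$-c. (Th. 11) |
| midrange | NP-hard | $\Sigma_2^p$-c. (Th. 11) | $\Sigma_2^p$-c. (Th. 11) |
| B-hedonic | NP-hard | $\Sigma_2^p$-c. (Cor. 8) | $\Sigma_2^p$-c. (Cor. 8) |
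| $\mathcal{WB}$ with ties | NP-hard | $\Sigma_2^p$-c. (Th. 10) | |
| 3- and 4-approval | NP-hard | NP-c. (Prop. 9) | |
| social distance | | $\Sigma_2^p$-c. (Th. 12) | $\Sigma_2^p$-c. (Th. 12) |
| simple symmetric fractional | $\Sigma_2^p$-c. | $\Sigma_2^p$-c. (Th. 12) | $\Sigma_2^p$-c. (Th. 12) |

*Table 1: The complexity of deciding whether a stable partition exists. For every $\Sigma_2^p$ entry we also show that verification is coNP-complete.*

### 1.1 Related work

Peters (2017) extended Woeginger's theorem to the strict core and to sparse symmetric values. Ohta et al. (2017) proved $\Sigma_2^p$-completeness for games with friends, enemies and neutral agents, and Hanaka et al. (2024) proved it for additive games of bounded vertex cover number. Each of these results concerns one preference model. The NP-hardness entries in Table 1 are due to Peters and Elkind (2015).

Brânzei and Larson (2011) introduced social distance games and studied their core and its welfare. Balliu et al. (2019) studied Nash stability in these games, and Flammini et al. (2021) generalized them to other functions of the distance.

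We use several known devices. Keeping an agent in place by attaching a subgame that has no stable outcome goes back to Ronn (1990). Peters and Elkind (2015) use odd cycles for this purpose, and Igarashi et al. (2017) use a "stabilizer" agent. Peters (2017) encodes a satisfying assignment as a blocking coalition held together by a long cycle. Aziz et al. (2019) use large cliques as outside options in unweighted games. The problem that we reduce from is a variant of the minmax clique problem of Ko and Lin (1995).

## 2 Preliminaries

### 2.1 Hedonic games

Write $[m]=\{1,\dots,m\}$. A *hedonic game* has a finite set of agents, each with a weak order over the coalitions that contain her. For a partition $\pi$ of the agents, $\pi(i)$ denotes the coalition of agent $i$.

A non-empty coalition $S$ *blocks* $\pi$ if every $i\in S$ strictly prefers $S$ to $\pi(i)$. It *weakly blocks* $\pi$ if every $i\in S$ weakly prefers $S$ and some $i\in S$ strictly prefers it. A partition is in the *core* if no coalition blocks it, and in the *strict core* if no coalition weakly blocks it. A blocking coalition is *minimal* if none of its proper subsets blocks.

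A coalition is *individually rational* (IR) if each member weakly prefers it to being alone. A partition is IR if all its coalitions are. Every partition in the core is IR.

We call a class of games *fully hard* if, for both the core and the strict core, existence is $\Sigma_2^p$-complete and verification is coNP-complete. In all our classes two coalitions can be compared in polynomial time, so only hardness needs proof.

### 2.2 A selection problem

An instance of Selection consists of:

- disjoint non-empty *classes* $V_1,\dots,V_m$ with union $V$, where $m\ge3$;
- a set of unordered pairs of vertices, called *conflicts*, that includes all pairs within a class;
- an integer $p\ge 0$ with $2p<m$, such that $V_{2t}=\{x_t,\bar x_t\}$ has two elements for each $t\in[p]$.

We call the vertices $x_t$ and $\bar x_t$ *literals*. A *transversal* is a conflict-free set with one vertex from every class. A *selection* consists of one literal from each of $V_2,V_4,\dots,V_{2p}$. It is *good* if no transversal contains it. The question is whether a good selection exists.

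Appending a one-vertex class without conflicts does not change the answer. We may therefore increase $m$ whenever convenient.

**Lemma 1.** *Selection is $\Sigma_2^p$-hard. For $p=0$ it is coNP-hard.*

*Proof.* Deciding $\exists x\,\forall y\,\neg\psi(x,y)$ for a 3-CNF formula $\psi$ is $\Sigma_2^p$-hard (Stockmeyer, 1976; Wrathall, 1976). Without $x$-variables it is coNP-hard.

Create a class for each variable, containing its two literals. Create a class for each clause, containing one vertex per literal of the clause. Two vertices conflict if they share a class or represent complementary literals. Pad and order the classes so that those of the $x$-variables are $V_2,\dots,V_{2p}$. A transversal is then a truth assignment together with a true literal in every clause. Hence a selection is good exactly if it cannot be extended to an assignment satisfying $\psi$. ∎

Both of our reductions have the following form.

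**Observation 2.** *Suppose that an instance of Selection can be mapped in polynomial time to a game in a class $\mathcal C$, and each selection $Y$ to a partition $\pi_Y$ of that game, such that:*

*(A) if $Y$ is good, then $\pi_Y$ is in the strict core;*

*(B) if the core is non-empty, then a good selection exists.*

*Then $\mathcal C$ is fully hard.*

For the verification problems, take $p=0$ and the partition $\pi_\emptyset$.

## 3 Our Framework

A *rule* is a weak order $\succeq$ on finite multisets of rationals that can be evaluated in polynomial time. We write multisets in angle brackets. A game under a rule is given by rational values $v_i(j)$ for all agents $i\neq j$. Agent $i$ ranks coalitions $S$ by the multisets
$$v_i(S)=\langle v_i(j): j\in S\setminus\{i\}\rangle .$$
Thus $\langle\rangle$ stands for being alone, and $\langle a\rangle$ for a pair in which the partner has value $a$.

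**Definition 3.** A rule is *consistent on pairs* if $\langle a\rangle\succ\langle b\rangle\succ\langle\rangle$ whenever $a>b>0$.

A rule is *toxic* if, given $n$ in unary and a finite set $W$ of rationals, we can compute in polynomial time a number $L>\max_{w\in W}|w|$ with the following property. Every non-empty multiset of at most $n$ numbers from $W\cup\{-L\}$ in which at least half of the entries equal $-L$ is strictly worse than $\langle\rangle$.

A rule has a *veto* if the same holds with "at least one" in place of "at least half".

A rule is *cardinal* if it is represented by a polynomial-time computable rational function $u$ with $u\langle\rangle=0$ and $u\langle a\rangle=ca$, for some rational constant $c>0$.

Rules with a veto are toxic, and cardinal rules are consistent on pairs. Our main notion describes a coalition that beats given outside options only when all of its members take part.

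**Definition 4.** A *template* of size $m$ consists of values $w_i(j)$ for distinct $i,j\in[m]$ and positive rationals $\ell_i,h_i$ such that
$$\langle \ell_i\rangle\prec w_i([m])\prec\langle h_i\rangle\qquad\text{for all } i\in[m].$$
It is *critical* if every non-empty proper subset $S\subset[m]$ has a member $i$ with $w_i(S)\prec\langle\ell_i\rangle$.

For example, take the mean, and arrange $m$ agents in a cycle. Each has value $1$ for her successor and $0$ for everyone else. With $\ell_i=1/m$ and $h_i=2$ this is a critical template, because every non-empty proper subset contains an agent without her successor.

## 4 Aggregated Values

### 4.1 The general reduction

Fix a toxic rule that is consistent on pairs, an instance of Selection with $m$ classes, and a template of size $m$.

*Idea.* Each vertex in $V_i$ becomes a copy of member $i$ of the template. Odd cycles keep the vertices in prescribed pairs. One literal from each $V_{2t}$ can be paired so well that she never deviates. All other vertices would gain by forming a transversal.

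*Construction.* The agents are the vertices in $V$ and the following auxiliary agents.

- For each $t\in[p]$ there are four *guards*. They form a directed hexagon $(x_t,g_t^1,g_t^2,\bar x_t,g_t^3,g_t^4)$ with the two literals.
- Each vertex that is not a literal has a guard of her own.
- Each guard $g$ forms a directed pentagon $(g,q_1,q_2,q_3,q_4)$ with four new agents.

The values are as follows.

- If $a\in V_i$ and $b\in V_j$ do not conflict, then $v_a(b)=w_i(j)$.
- A literal in $V_i$ has value $h_i$ for her hexagon successor and $\ell_i$ for her hexagon predecessor. Any other vertex in $V_i$ has value $\ell_i$ for her guard.
- A guard on a hexagon has value $4$ for her hexagon successor and $3$ for her hexagon predecessor. Any other guard has value $3$ for her vertex.
- Each member of a pentagon has value $2$ for her pentagon successor and $1$ for her pentagon predecessor.

All remaining values are $-L$. Here $L$ is obtained from Definition 3 for the number of agents and the values listed above. If the rule has a veto, we use the number $L$ that the veto provides. We say that $b$ is a *friend* of $a$ if $v_a(b)\ne -L$.

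Call a non-empty set $S\subseteq V$ *viable* if $v_a(S)\succeq\langle\ell_i\rangle$ for all $i\in[m]$ and $a\in S\cap V_i$.

**Lemma 5.** *If every viable set is a transversal, then this game has properties (A) and (B).*

*Proof.* We first show that auxiliary agents can only be in small coalitions.

**Claim.** *An IR coalition $S$ containing an auxiliary agent is a singleton or a pair of mutual friends.*

By toxicity, if $|S|\ge2$ then every member has more friends than non-friends in $S$. This settles the case $|S|=2$. Suppose that $|S|\ge3$. Then each member has at least two friends in $S$. Moreover, $|S|\le4$ if some member has exactly two.

If $S$ contains a pentagon agent who is not a guard, then it contains both of her friends. Repeating this argument, it contains the whole pentagon, contrary to $|S|\le4$. So all auxiliary agents in $S$ are guards. Each of them must lie on a hexagon and have both hexagon neighbors in $S$. As $|S|\le4$, the set $S$ consists of $x_t$, $\bar x_t$ and two consecutive guards. But $x_t$ and $\bar x_t$ conflict, so $x_t$ has only one friend in $S$. This contradiction proves the claim.

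*Property (A).* Given a selection $Y$, we define $\pi_Y$ as follows. In each hexagon, take the perfect matching that pairs the literal in $Y$ with her predecessor. It pairs the other literal with her successor. Pair every other vertex with her guard. In each pentagon, form $\{q_1,q_2\}$ and $\{q_3,q_4\}$.

Suppose that $S$ weakly blocks $\pi_Y$. Everyone strictly prefers $\pi_Y$ to being alone, so $S$ is IR and is not a singleton. If $S$ contains an auxiliary agent, then by the claim it is an unused edge of a hexagon or a pentagon. One end of an unused hexagon edge is paired with her successor and would be worse off. An unused pentagon edge contains the guard or $q_3$, who would also be worse off.

Hence $S\subseteq V$. Each vertex in $V_i$ receives $\langle\ell_i\rangle$ or $\langle h_i\rangle$ in $\pi_Y$, so $S$ is viable and therefore a transversal. Since $w_i([m])\prec\langle h_i\rangle$, it contains no literal outside $Y$. Thus $Y\subseteq S$, and $Y$ is not good.

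*Property (B).* Let $\pi$ be in the core. Every guard is paired with a friend outside her pentagon. Otherwise, by the claim, her pentagon is partitioned into edges and singletons, and an agent who is alone blocks together with her pentagon predecessor. In particular, every vertex that is not a literal is paired with her guard.

Next we show that every literal is paired with a guard. If not, some coalition $S\in\pi$ consists of literals only. This set is viable, since a member $a\in V_i$ with $v_a(S)\prec\langle\ell_i\rangle$ would block together with her hexagon predecessor. But $S$ misses $V_1$, so it is not a transversal.

The literals $x_t$ and $\bar x_t$ are not both paired with their successors, because $g_t^2$ would then have no partner on the hexagon. So there is a selection $Y$ in which no literal is paired with her successor. Suppose that a transversal contains $Y$. Its member in $V_i$ receives $w_i([m])$ there, and at most $\langle\ell_i\rangle$ in $\pi$. The transversal would therefore block $\pi$. Hence $Y$ is good. ∎

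### 4.2 Rules with a veto

**Theorem 6.** *Consider a rule that is consistent on pairs and has a veto. Suppose that a critical template of size at least $m$ can be constructed in time polynomial in $m$. Then the games under this rule are fully hard.*

*Proof.* Pad the instance of Selection to the size of the template, and apply the construction. A viable set is IR, so by the veto it contains no conflict. It is therefore a copy of a subset of the template. By criticality, this subset is all of $[m]$. Lemma 5 and Observation 2 now apply. ∎

For cardinal rules we can replace templates by minimal blocking coalitions, and there is a matching upper bound.

**Theorem 7.** *Consider a cardinal rule with a veto.*

1. *Suppose that, in time polynomial in $m$, one can construct a game, an IR partition, and a minimal blocking coalition of that partition with at least $m$ members. Then the games under this rule are fully hard.*
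2. *Suppose that the minimal blocking coalitions of IR partitions have size at most a constant $k$. Then core verification is in P, and core existence is NP-complete.*

*Proof.* For the first part, let $K$ be a minimal blocking coalition of an IR partition $\pi$. For each $i\in K$ choose $\ell_i$ and $h_i$ with
$$0\le u(v_i(\pi(i)))<c\,\ell_i<u(v_i(K))<c\,h_i .$$
A non-empty proper subset of $K$ does not block. So it has a member $i$ whose utility is at most that in $\pi$, and hence less than $c\,\ell_i$. Thus $K$ is a critical template, and Theorem 6 applies.

For the second part, a partition is in the core exactly if it is IR and no coalition of size at most $k$ blocks it. This gives both upper bounds.

For NP-hardness we use a special case of Theorem 1 of Peters and Elkind (2015). Suppose that, for all mutual friendship relations and all weak rankings of friends, one can efficiently construct a game in the class in which pairs are ranked accordingly and every coalition containing a non-friend is worse than being alone. Then core existence is NP-hard. A cardinal rule with a veto provides such games. ∎

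In applications the following simple test usually suffices. It says that one friend among neutral agents is better than being alone, while neutral agents by themselves are not.

**Corollary 8.** *Suppose that a cardinal rule with a veto satisfies*
$$u\langle0,\dots,0\rangle\le0<u\langle1,0,\dots,0\rangle$$
*for all numbers of zeros. Then its games are fully hard.*

*Proof.* Arrange $m$ agents in a cycle, with value $1$ for the successor and $0$ otherwise. The grand coalition is a minimal blocking coalition of the partition into singletons. ∎

Corollary 8 recovers the $\Sigma_2^p$-completeness of additively separable and fractional hedonic games. It also covers *B-hedonic games* (Aziz et al., 2012). There a coalition is unacceptable if it contains an agent of negative value, and is otherwise judged by its best member. To represent them, let $u$ be the minimum if this is negative, and the maximum otherwise.

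The veto cannot simply be omitted. In *$k$-approval games*, the utility is the sum of the $k$ largest values, or of all values if there are fewer than $k$. This rule meets the other hypotheses of Corollary 8.

**Proposition 9.** *For every fixed $k$, core verification for $k$-approval games is in P.*

*Proof.* Test all coalitions of size at most $k$ directly. To find a larger blocking coalition, start with the set of all agents. While the set has more than $k$ members and one of them does not strictly prefer it to her own coalition, delete that member.

Enlarging a coalition with more than $k$ members lowers nobody's utility. So no member of a blocking coalition of size greater than $k$ is ever deleted. Conversely, if more than $k$ agents remain, they block. ∎

Peters and Elkind (2015) proved that core existence is NP-hard for $k=3$ and $k=4$. These cases are therefore NP-complete.

Under *$\mathcal{WB}$-preferences* (Cechlárová and Hajduková, 2004), multisets are compared lexicographically by the pair (minimum, maximum), and being alone counts as $(0,0)$. This rule is consistent on pairs and has a veto, but it is not cardinal. A small change to the proof of Lemma 5 covers it.

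**Theorem 10.** *For $\mathcal{WB}$-preferences with ties, core existence is $\Sigma_2^p$-complete and core verification is coNP-complete.*

*Proof.* Let $w_i(i+1)=2$, with indices modulo $m$, and let all other template values be $1$. Put $\ell_i=1$ and $h_i=3$. This is a template, since $(1,1)<(1,2)<(3,3)$. The proof of Lemma 5 uses its hypothesis twice, and we replace both uses.

In (A) we now claim only that $\pi_Y$ is in the core. If $S\subseteq V$ blocks, every member receives more than $(1,1)$. So $S$ has no conflict, and whenever it meets $V_i$ it meets $V_{i+1}$. Hence $S$ is a transversal, as required.

In (B) we no longer exclude coalitions consisting of literals. No two classes of literals are consecutive, so the members of such a coalition receive at most $(1,1)$. Thus a literal who is not paired with her successor still receives at most $\langle\ell_i\rangle$. The rest of the proof needs nothing more. ∎

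The summary table of Peters and Elkind (2015) lists this existence problem as NP-complete. Their reduction establishes NP-hardness. By Theorem 10, membership in NP would collapse the polynomial hierarchy.

### 4.3 Best, worst, mean and median

Fix non-negative rationals $\beta,\omega,\mu,\nu$ with sum $1$. For non-empty $X$ let
$$u(X)=\beta\max X+\omega\min X+\mu\operatorname{mean}X+\nu\operatorname{median}X,$$
and let $u\langle\rangle=0$. The median of an even number of entries is the average of the two middle ones. Median games have $\nu=1$, and midrange games have $\beta=\omega=\frac12$.

**Theorem 11.** *If $\beta=1$, a core stable partition always exists and can be found in polynomial time. If $\omega=1$, core existence is NP-complete. In all other cases the games are fully hard.*

*Proof.* Let $\beta=1$. Repeatedly remove an agent who has no positive value for any remaining agent. Make the removed agents singletons, and put all others together. In a coalition containing removed agents, the one removed first has utility at most $0$. A subset of the remaining agents offers nobody a larger maximum. So no coalition blocks.

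Now let $\beta<1$. Consider multisets of at most $n$ entries, each at most some $M>0$. If at least half of the entries equal $-L$, then
$$u\le\beta M+(1-\beta)(M-L)/2 .$$
So the rule is toxic. If at least one entry equals $-L$, then $u\le M-(\omega+\mu)L/n$. So the rule has a veto when $\omega+\mu>0$.

If $\omega=1$, any two members of a blocking coalition block by themselves, and Theorem 7(2) applies. If $\omega+\mu>0$ and $\beta+\mu>0$, Corollary 8 applies. In every remaining case, $\mu=0$ and $\nu>0$. There may then be no veto, and we exclude conflicts by counting instead.

*Construction.* Pad the instance so that $m=2k+1\ge5$, and put $z=4/\nu$. With indices modulo $m$, let
$$w_i(j)=\begin{cases}z&\text{if } j\in\{i+1,\dots,i+k\},\\ 2&\text{if } j=i-1,\\ 1&\text{otherwise.}\end{cases}$$
The whole template gives each member utility $U=\beta z+\omega+\nu(z+2)/2$. Put $\ell_i=U-\nu/4$ and $h_i=z+1$.

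*Correctness.* Let $S$ be viable. Then $|S|\ge2$, since $\ell_i>0$. Suppose that fewer than half of some member's values in $S$ equal $z$. Her minimum and median are then at most $2$, so her utility is at most $\beta z+2\omega+2\nu$. This is less than
$$\ell_i=\beta z+\omega+2+3\nu/4,$$
because $\omega+5\nu/4<2$. Hence every member has value $z$ for at least half of the others. The value $z$ therefore occurs at least $\binom{|S|}{2}$ times within $S$.

An unordered pair contributes at most one such occurrence, and a conflict contributes none. So $S$ has no conflict, and exactly half of each member's values equal $z$.

If $S$ meets $V_i$ but not $V_{i-1}$, its member in $V_i$ has utility
$$\beta z+\omega+\nu(z+1)/2=U-\nu/2<\ell_i .$$
Thus $S$ meets every class and is a transversal. Lemma 5 and Observation 2 complete the proof. ∎

## 5 Social Distances

We now turn to games whose agents are the vertices of an unweighted undirected graph. Fix polynomial-time computable rational scores
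$$1=\sigma(1)>\sigma(2)\ge\sigma(3)\ge\dots\ge\sigma(\infty),\qquad \sigma(\infty)\le0 .$$
Let $d_S$ denote distance in the subgraph induced by $S$. The utility of agent $i\in S$ is
$$u_i(S)=\frac1{|S|}\sum_{j\in S\setminus\{i\}}\sigma(d_S(i,j)).$$
*Social distance games* have $\sigma(d)=1/d$ and $\sigma(\infty)=0$. *Simple symmetric fractional hedonic games* have $\sigma(d)=0$ for all $d\ge2$.

**Theorem 12.** *For every such score function, the resulting games are fully hard. In particular, core existence and strict core existence are $\Sigma_2^p$-complete for social distance games.*

*Proof.* Let $\theta=1-\sigma(2)>0$, and call $1-u_i(S)$ the *loss* of $i$ in $S$. If $i$ has $e$ non-neighbors in $S$, then
$$1-u_i(S)\ge\frac{1+\theta e}{|S|}. \tag{1}$$
Equality holds if some member of $S$ is adjacent to all the others. In particular, the loss in a clique $S$ is $1/|S|$.

*Idea.* Almost all agents belong to large cliques, called hubs. A hub wants to attract as many further agents as possible. These agents care first about avoiding non-neighbors, and only then about size. We use this disagreement in two ways. For each $t\in[p]$ we build a gadget with two stable states. We also build a gadget that has no stable state if a transversal is available.

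*Construction.* Take an instance of Selection. We first create the *light* agents. They come in the following disjoint groups, each of which is a clique:

- a group $T_v$ of two *vertex agents* for each $v\in V$;
- groups $Q_0,D_0,E_0,R$ of sizes $2m,\ 2m-1,\ 2,\ 2$;
- for each $t\in[p]$, groups $Q_t,D_t,E_t,O_t$ of sizes $3,2,2,1$.

We join $T_v$ completely to $T_{v'}$ whenever $v$ and $v'$ do not conflict. We also join $R$ completely to $D_0$. For each $t\in[p]$ we join $Q_t$ completely to $T_{x_t}$, and $O_t$ completely to $T_{\bar x_t}$. There are no other edges between light agents. Write $I_t=O_t\cup T_{\bar x_t}$, which is a clique of size three.

Let $r$ be the number of light agents plus $2m+3$. Let $s$ be the least integer with
$$s>r(1+\theta r)\qquad\text{and}\qquad\theta s>r+1 .$$
A *hub* is a clique of new agents, joined completely to a set of light agents called its *reach*. Hubs have no other edges. We create the following hubs.

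| Hub | Size | Reach for $t=0$ | Reach for $t\in[p]$ |
|---|---|---|---|
| $A_t$ | $s+2m+3$ | $Q_0\cup D_0\cup E_0$ | $Q_t\cup D_t\cup E_t$ |
| $C_t$ | $s+2m$ | $Q_0\cup R$ | $Q_t\cup T_{x_t}\cup I_t$ |
| $B_t$ | $s$ | $R\cup D_0\cup\bigcup_{v\in V}T_v$ | $I_t\cup D_t$ |

Finally, call a light agent *anchored* if she is in none of the groups $D_t$ and $E_t$, for $0\le t\le p$. Each anchored agent receives a *private hub* of size $s$, whose reach is that agent alone. The graph has polynomial size.

For a hub $H$, let $N[H]$ be its union with its reach. Then $|N[H]|\le s+r<2s$. We use two facts about losses.

**(F1)** *A hub agent with a non-neighbor in her coalition has loss greater than $1/s$. The same holds for any agent whose coalition is contained in some $N[H]$.*

Indeed, if she has $e\ge1$ non-neighbors in her coalition, then it has size at most $s+r+e$. Also $s(1+\theta e)>s+e(r+1)\ge s+r+e$. Now apply (1).

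**(F2)** *A light agent strictly prefers every coalition $S$ with $H\subseteq S\subseteq N[H]$ to every coalition of light agents only.*

Her loss is at most $(1+\theta r)/s<1/r$ in the former, and at least $1/r$ in the latter.

If $H\cup K$ is a coalition of a partition and $K$ lies in the reach of $H$, we say that $H$ *holds* $K$.

*Correctness: property (A).* Given a selection $Y$, we define $\pi_Y$ by the following table.

| | $A_t$ holds | $C_t$ holds | $B_t$ holds | separate coalition |
|---|---|---|---|---|
| $t=0$ | $Q_0$ | $R$ | $D_0$ | $E_0$ |
| $x_t\in Y$ | $Q_t$ | $I_t$ | $D_t$ | $E_t$ |
| $\bar x_t\in Y$ | $D_t\cup E_t$ | $Q_t\cup T_{x_t}$ | $I_t$ | |

Each remaining vertex agent is held by her private hub. All other private hubs hold nobody. Note that $C_t$ holds the vertex agents of the literal outside $Y$.

Call a light agent *content* if her coalition is a clique containing a hub. All light agents are content, except for the groups $E_t$ and those groups $D_t$ that are held by $A_t$.

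Suppose that $Y$ is good and that every member of a non-empty set $S$ weakly prefers it to her coalition in $\pi_Y$. We show that $S\in\pi_Y$, which implies (A).

Assume first that $S$ has no hub agent. By (F2), it is contained in the union of the separate coalitions $E_t$. These induce a matching, and their members have utility $1/2$. In $S$ they have utility at most $1/|S|$, and at most $0$ if their partner is absent. So $S$ is one of the sets $E_t$.

Now assume that $S$ meets a hub $H$. By (F1), $S\subseteq N[H]$. Moreover, $S$ is at least as large as the coalition of $H$. So the set $K$ of light agents in $S$ is at least as large as the set that $H$ holds. It suffices to show that these two sets are equal.

By (F1) and (1), a content agent in $K$ is adjacent to all other members of $S$, and her coalition in $\pi_Y$ is no larger than $S$. We go through the hubs.

- *$H$ is the private hub of $a$.* If $H$ holds $a$, then $K=\{a\}$. Otherwise $a$ is content in a coalition of size at least $s+2$, so $K=\emptyset$.
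- *$H=A_t$ holds $Q_t$.* The groups $Q_t$ and $D_t$ are content, so $K$ lies within one of $Q_t,D_t,E_t$. Only $Q_t$ is large enough.
- *$H=A_t$ holds $D_t\cup E_t$.* If $K$ met $Q_t$, it would lie within $Q_t$ and be too small. So $K=D_t\cup E_t$.
- *$H=C_0$.* The coalition of $Q_0$ has size $s+4m+3>|N[C_0]|$. So $K=R$.
- *$H=C_t$ with $t\ge1$.* The whole reach is content, so $K\subseteq I_t$ or $K\subseteq Q_t\cup T_{x_t}$. If $\bar x_t\in Y$, then $|K|\ge5$, so $K=Q_t\cup T_{x_t}$. If $x_t\in Y$, the coalition of $Q_t$ has size $s+2m+6>|S|$. Then $K$ avoids $Q_t$, and $|K|\ge3$ gives $K=I_t$.
- *$H=B_t$ with $t\ge1$.* If $x_t\in Y$, the coalition of $I_t$ is larger than $N[B_t]$, so $K=D_t$. Otherwise $K$ lies within $I_t$ or within $D_t$, and $|K|\ge3$ gives $K=I_t$.
- *$H=B_0$.* The whole reach is content, so $K$ is a clique and $|S|\le s+2m+1$. Hence $K$ contains no agent held by any of $C_0,\dots,C_p$. Since $|K|\ge2m-1$, either $K=D_0$, or $K$ is a clique of vertex agents that represents every class. In the latter case it yields a transversal containing $Y$, which is impossible.

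*Correctness: property (B).* Let $\pi$ be in the core.

**Claim.** *Each hub $H$ lies in a single coalition, and this coalition is contained in $N[H]$. Each anchored agent is held by a hub and has no non-neighbor in her coalition.*

Since $H$ does not block, one of its members has loss at most $1/s$. By (F1) and (1), her coalition $S$ satisfies $S\subseteq N[H]$ and $|S|\ge s$. As $|N[H]|<2s$, there is no second such coalition. So all agents in $H\setminus S$ have loss greater than $1/s$. If there are any, then $S\cup H$ blocks. Indeed, the new members obtain loss at most $1/s$. The old members keep their number of non-neighbors in a larger coalition, and (1) holds with equality. Thus $H\subseteq S$.

Now let $a$ be anchored. If her private hub holds her, we are done. Otherwise this hub holds nobody. Since it does not block together with $a$, her loss is at most $1/(s+1)$. Her coalition therefore has more than $r$ members and contains a hub. By (F1), she has no non-neighbor in it. This proves the claim.

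By the claim, $C_t$ does not hold agents from both $T_{x_t}$ and $T_{\bar x_t}$. Choose a selection $Y$ such that no $C_t$ holds a vertex agent of a literal in $Y$. Suppose for a contradiction that a transversal contains $Y$. Its vertex agents form a clique $K^*$ of size $2m$. Each of them is held by $B_0$, or lies in a coalition of size at most $s+3<s+2m$. Since $B_0\cup K^*$ does not block,
$$B_0\text{ holds at least }2m\text{ agents.} \tag{2}$$

The hub $A_0$ also holds at least $2m$ agents. Otherwise the clique $A_0\cup Q_0$ would be larger than the coalition of each of its members, and would block. The agents in $Q_0$ are anchored, so there are two cases.

*Case 1: $A_0$ holds exactly $Q_0$.* The clique $C_0\cup R$ has size $s+2m+2$. An agent of $R$ held by $B_0$ or by her private hub is in a coalition of size at most $s+2m+1$. Thus $C_0$ holds $R$, since otherwise $C_0\cup R$ blocks.

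As $|D_0|=2m-1$, it follows from (2) that $B_0$ holds a vertex agent. By the claim, it then holds no agent of $D_0$. So no agent of $D_0\cup E_0$ is held by a hub. These $2m+1$ agents block together with $A_0$: they gain by (F2), and the agents in $A_0$ gain because their coalition grows.

*Case 2: $A_0$ holds at least $2m$ agents of $D_0\cup E_0$, and nobody else.* It then holds agents from both groups. By (F1), the agents of $D_0$ that it holds have loss greater than $1/s$.

By the claim, $C_0$ holds a subset of $Q_0$ or a subset of $R$. It must hold all of $Q_0$, since otherwise $C_0\cup Q_0$ blocks. So each agent of $R$ is held by $B_0$ or by her private hub.

The hub $B_0$ holds either a clique of vertex agents or a proper subset of $R\cup D_0$. In both cases it holds at most $2m$ agents. Every member of the clique $B_0\cup R\cup D_0$ therefore has loss at least $1/(s+2m)$ in $\pi$. This clique has size $s+2m+1$, so it blocks.

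Both cases are impossible. Hence $Y$ is good, and Observation 2 completes the proof. ∎

## 6 Conclusion and Discussion

We have given general conditions under which core existence is $\Sigma_2^p$-complete and core verification is coNP-complete. For cardinal rules with a veto, it suffices to exhibit large minimal blocking coalitions. We have also determined the exact complexity of the core for median, midrange, B-hedonic, $\mathcal{WB}$ and social distance games.

Three questions remain. First, Theorem 7 does not classify rules whose minimal blocking coalitions are unbounded but cannot be constructed efficiently. Second, Theorem 10 does not cover the strict core, because ties create weakly blocking pairs in its construction. Third, the games of Section 4 use asymmetric values. It would be useful to know which rules remain $\Sigma_2^p$-complete when values must be symmetric.

## References

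Aziz, H., Brandl, F., Brandt, F., Harrenstein, P., Olsen, M., and Peters, D. (2019). Fractional hedonic games. *ACM Transactions on Economics and Computation*, 7(2).

Aziz, H., Harrenstein, P., and Pyrga, E. (2012). Individual-based stability in hedonic games depending on the best or worst players. In *AAMAS*.

Balliu, A., Flammini, M., Melideo, G., and Olivetti, D. (2019). On non-cooperativeness in social distance games. *Journal of Artificial Intelligence Research*, 66, 625–653.

Banerjee, S., Konishi, H., and Sönmez, T. (2001). Core in a simple coalition formation game. *Social Choice and Welfare*, 18, 135–153.

Bogomolnaia, A., and Jackson, M. O. (2002). The stability of hedonic coalition structures. *Games and Economic Behavior*, 38, 201–230.

Brânzei, S., and Larson, K. (2011). Social distance games. In *IJCAI*.

Cechlárová, K., and Hajduková, J. (2004). Stability of partitions under WB-preferences and BW-preferences. *International Journal of Information Technology and Decision Making*, 3.

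Flammini, M., Kodric, B., Olsen, M., and Varricchio, G. (2021). Distance hedonic games. In *SOFSEM*.

Hanaka, T., Köhler, N., and Lampis, M. (2024). Core stability in additively separable hedonic games of low treewidth. arXiv:2402.10815.

Igarashi, A., Bredereck, R., Peters, D., and Elkind, E. (2017). Group activity selection on social networks. arXiv preprint.

Ko, K.-I., and Lin, C.-L. (1995). On the complexity of min-max optimization problems and their approximation. In *Minimax and Applications*. Kluwer.

Ohta, K., Barrot, N., Ismaili, A., Sakurai, Y., and Yokoo, M. (2017). Core stability in hedonic games among friends and enemies: Impact of neutrals. In *IJCAI*.

Peters, D. (2017). Precise complexity of the core in dichotomous and additive hedonic games. In *ADT*. arXiv:1509.02333.

Peters, D., and Elkind, E. (2015). Simple causes of complexity in hedonic games. In *IJCAI*. arXiv:1507.03474.

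Ronn, E. (1990). NP-complete stable matching problems. *Journal of Algorithms*, 11, 285–304.

Stockmeyer, L. J. (1976). The polynomial-time hierarchy. *Theoretical Computer Science*, 3, 1–22.

Woeginger, G. J. (2013). A hardness result for core stability in additive hedonic games. *Mathematical Social Sciences*, 65, 101–104.

Wrathall, C. (1976). Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science*, 3, 23–33.
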